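\documentclass[reqno,12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{coro}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pe}[1]{\lfloor #1 \rfloor}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Optimal denominators for the Taylor coefficients of $G$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\sum_{n\ge0}a_nz^n$ be a $G$-function annihilated by a $G$-operator $L$ of order $\mu$, and put $D_n=\lcm\{1,\ldots,n\}$. Fischler and Rivoal proved that $a_n$ has a denominator of the form $D_{bn+b_0}^{\mu-1}C^{n+1}$ if almost all the generic radii of $L$ are equal to $1$, a condition which holds for geometric operators and is conjectured in general. We replace $D_{bn+b_0}^{\mu-1}$ with an explicit divisor $\Delta_n$, read off from the exponents and the Jordan form of the local monodromy, and we show that $\Delta_n$ is optimal for every Jordan form. Without any assumption on the generic radii, the same bound holds up to a factor $e^{\eps n}$. For Picard-Fuchs equations in cohomological degree $h$, the exponent $\mu-1$ can also be replaced with $h$. The main tool is a $p$-adic estimate which contains those of Dwork-Robba and Christol-Dwork. We prove it by counting the poles of determinants of Toeplitz type.
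\end{abstract}

\section{Introduction}\label{sec1}

A series $g(z)=\sum_{n\ge0}a_nz^n\in\Qbar[[z]]$ is a $G$-function in the sense of Siegel~\cite{siegel} when it has the following three properties, for some $c>1$:

$(i)$ every conjugate of $a_n$ has modulus at most $c^{n+1}$;

$(ii)$ the least common denominator $\delta_n\ge1$ of $a_0,\ldots,a_n$ is at most $c^{n+1}$;

$(iii)$ $Lg=0$ for some non-zero $L\in\K[z,\frac d{dz}]$, where $\K$ is a number field.

\noindent The aim of this paper is to determine how large $\delta_n$ can be, prime by prime, once the local behaviour of $L$ at $0$ is known.

By a theorem of the Chudnovskys~\cite{chud}, the minimal operator of $g$ is a $G$-operator, i.e. it satisfies Galochkin's condition. We refer to \cite{andre,DGS} for this theory. For a finite place $v$ of $\K$ above $p$, normalized by $|p|_v=1/p$, let $R_v(L)\in(0,1]$ be the generic radius of $L$: it is the largest $R\le1$ such that all solutions of $L$ at a generic point $t$ converge in the disk $D(t,R^-)$. We shall use two properties of a $G$-operator. It is Fuchsian with rational exponents, and
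\begin{equation}\label{eq:bombieri}
\sum_v\log\big(1/R_v(L)\big)<\infty .
\end{equation}
More is expected; see \cite[Conjecture 1]{FR}, where the following statement is associated with the name of Bombieri.

\begin{conj}\label{conj1}
If $L$ is a $G$-operator, then $R_v(L)=1$ for all but finitely many $v$.
\end{conj}

It is known for geometric operators, that is, for products of factors of Picard-Fuchs operators \cite[pp.~39 and 111]{andre}. Let $D_n=\lcm\{1,\ldots,n\}$, let $\mu$ be the order of $L$, and let $b$ be the least common denominator of its exponents at $0$. The main theorem of Fischler and Rivoal \cite[Theorem~1]{FR} says that, if Conjecture~\ref{conj1} holds for $L$, then for some positive integers $b_0$ and $C$,
\begin{equation}\label{eq:FR}
\delta_n\ \text{ divides }\ D_{bn+b_0}^{\mu-1}\,C^{n+1}\qquad(n\ge0).
\end{equation}

\medskip

To state our bound we need two definitions. For $x\in\Q$ and $j\ge1$, let $\Lambda_j(x)$ be the least common multiple of the prime powers which divide the numerators of at least $j$ positive terms of the progression $x,x-1,x-2,\ldots$ (it is $1$ if there are none). For instance
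$$
\Lambda_j(n)=D_{\pe{n/j}},\qquad \Lambda_1(n-\tfrac12)=\lcm\{1,3,\ldots,2n-1\}.
$$
Next, let $\calE$ consist of the least exponent of $L$ at $0$ in each class modulo $\Z$ that contains an exponent. Let $V$ be the space of complex solutions of $L$ near $0$. The local monodromy at $0$ fixes $g$, which we always assume to be non-zero, so it acts on $V/\C g$. For $\alpha\in\calE$, let
$$\lambda_{\alpha,1}\ge\lambda_{\alpha,2}\ge\cdots$$
be the sizes of its Jordan blocks on $V/\C g$ for the eigenvalue $e^{2i\pi\alpha}$, followed by zeros. Thus $\sum_{\alpha,j}\lambda_{\alpha,j}=\mu-1$. We put
\begin{equation}\label{eq:Delta}
\Delta_n=\prod_{\alpha\in\calE}\ \prod_{j\ge1}\Lambda_j(n-\alpha)^{\lambda_{\alpha,j}}.
\end{equation}

\begin{theo}\label{th1}
Let $g$ be a $G$-function and $L$ a $G$-operator such that $Lg=0$. If Conjecture~\ref{conj1} holds for $L$, in particular if $L$ is geometric, then there is a positive integer $C$ such that $\delta_n$ divides $\Delta_nC^{n+1}$ for all $n\ge0$.
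\end{theo}

Each factor $\Lambda_j(n-\alpha)$ divides $D_{bn+b_0}$ with $b_0=b\max(0,-\min\calE)$, so we recover \eqref{eq:FR} with an explicit $b_0$. The gain is in general exponential. If $d_\alpha$ is the denominator of $\alpha$, then (see \S\ref{sec2}) we have $\Delta_n=e^{\tau n+o(n)}$, where
\begin{equation}\label{eq:tau}
\tau=\sum_{\alpha,j}\lambda_{\alpha,j}\,\tau_j(d_\alpha),\qquad
\tau_j(d)=\frac d{\varphi(d)}\sum_{\substack{(j-1)d<m\le jd\\ \gcd(m,d)=1}}\frac1m .
\end{equation}
The corresponding rate in \eqref{eq:FR} is $(\mu-1)b$. For $\mu\ge2$, we have $\tau<(\mu-1)b$ unless $b\le2$ and there is only one Jordan block. Moreover $\tau_1(d)\sim\log d$ as $d\to\infty$, and $\tau_j(d)\le1/(j-1)$ for $j\ge2$. Hence $\tau$ grows at most logarithmically with $b$. For fixed $b$ and semisimple monodromy, it also grows only logarithmically with $\mu$.

Our second result is that $\Delta_n$ is attained, up to a shift of the index, whatever the Jordan form.

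\begin{theo}\label{th2}
Let $\calE\subset\Q\cap[0,1)$ be a finite set with common denominator $b$. Let $(\lambda_{\alpha,j})_{j\ge1}$, $\alpha\in\calE$, be partitions of total size $\mu-1\ge1$, the longest of which has $r$ parts, and define $\Delta_n$ by \eqref{eq:Delta}. There exist a geometric operator $L$ of order $\mu$ and a $G$-function $g\in\Q[[z]]$ with $Lg=0$, such that the monodromy on $V/\C g$ has these Jordan blocks and
$$
v_p(\delta_n)\le v_p(\Delta_n)\le v_p\big(\delta_{n+rp^{l-1}}\big)
$$
for every prime $p>(r+1)b$ and all $n,l\ge1$ with $bn<p^{l+1}$.
\end{theo}

For the primes $p>\sqrt{bn}$ the shift is the constant $r$, and the other primes contribute only $O(\sqrt n)$ to $\log\Delta_n$.

\medskip

We do not prove Conjecture~\ref{conj1}. As we explain in \S\ref{sec2}, removing it from Theorem~\ref{th1}, or from \eqref{eq:FR}, is equivalent to proving it. However, it is needed only for the shape of the factor $C^{n+1}$, and not for $\Delta_n$.

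\begin{theo}\label{th3}
Let $g$ be any $G$-function and $L$ any $G$-operator such that $Lg=0$. There exist real numbers $\kappa_p\ge0$, with $\sum_p\kappa_p\log p<\infty$, such that for all $n\ge0$,
$$
\delta_n\ \text{ divides }\ \Delta_n\prod_pp^{\pe{\kappa_p(n+1)}}.
$$
\end{theo}

Splitting the product at a large prime, we obtain the following unconditional statement.

\begin{coro}\label{coro1}
In the setting of Theorem~\ref{th3}, for every $\eps>0$ there are positive integers $C$ and $E_n\le e^{\eps(n+1)}$ such that $\delta_n$ divides $\Delta_nE_nC^{n+1}$ for all $n\ge0$. In particular,
$$
\lim_{P\to\infty}\ \limsup_{n\to\infty}\ \frac1n\sum_{p>P}v_p(\delta_n)\log p\le\tau .
$$
Equality holds for the functions of Theorem~\ref{th2}.
\end{coro}

To go below $\Delta_n$, one needs information which is not local. The cohomological degree is information of this kind.

\begin{theo}\label{th4}
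Let $g$ be a $G$-function with $Lg=0$. Assume that the differential module of $L$ is a subquotient of $H^h_{\rm dR}(X/\K(z))$ with its Gauss-Manin connection, where $X$ is smooth and projective over $\K(z)$. Let $M_n=\lcm_{\alpha\in\calE}\Lambda_1(n-\alpha)$. Then there is a positive integer $C$ such that $\delta_n$ divides $\gcd(\Delta_n,M_n^h)\,C^{n+1}$ for all $n\ge0$.
\end{theo}

In this case the exponent $\mu-1$ in \eqref{eq:FR} becomes $\min(h,\mu-1)$. It is at most $1$ for a family of curves, whatever the genus and whatever the degeneration at $z=0$.

\medskip

We compare these statements with earlier work in \S\ref{sec2}. Theorems~\ref{th1} and~\ref{th3} are proved in \S\ref{sec3}, Theorem~\ref{th2} in \S\ref{sec4} and Theorem~\ref{th4} in \S\ref{sec5}. In \S\ref{sec6} we return to Ap\'ery's operator, the example treated in \cite{FR}.

\section{Comments on the results}\label{sec2}

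Two extreme cases of Theorem~\ref{th1} were known. If $0$ is an ordinary point, then $\Delta_n=D_nD_{\pe{n/2}}\cdots D_{\pe{n/(\mu-1)}}$ and the result follows from the theorem of Dwork and Robba~\cite{DR}, whose use for $G$-functions goes back to Bombieri~\cite{bombieri}. If the monodromy on $V/\C g$ is a single unipotent block, then $\Delta_n=D_{n-\alpha}^{\mu-1}$ and the result is \eqref{eq:FR}. The model examples are $\log^{\mu-1}(1-z)$ and the polylogarithm of weight $\mu-1$. Denominators of both shapes appear in the irrationality proofs of Calegari, Dimitrov and Tang~\cite{CDT}.

Fischler and Rivoal reduce to integer exponents by the substitution $z=x^b$. They then apply the theorem of Christol and Dwork~\cite{CD}, which concerns systems with a nilpotent residue; see \cite[Theorem 18.2.1]{kedlaya} for a later version. The substitution is the source of $D_{bn}$, and the Christol-Dwork bound does not distinguish between Jordan forms. When $R_v(L)<1$, the radius of convergence at a regular singularity is controlled by Christol's transfer theorem~\cite{christol}, and upper bounds for the size of the local solutions can be found in \cite[Chapter VII]{DGS}. Theorem~\ref{thloc} below treats all exponents, Jordan forms and radii together, and its proof uses none of these results. It does use two classical devices: the deformation of the exponent, due to Frobenius, and the expansion of a function of the connection in binomial polynomials. The bound at the generic point used in \S\ref{sec5} comes from a well-known argument of Dwork; compare \cite[\S18.3]{kedlaya} and \cite[\S2]{KT}.

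\medskip

Let us justify \eqref{eq:tau}; for $j=1$ this computation is that of~\cite{BKS}. If $x$ has denominator $d$, the numerators which define $\Lambda_j(x)$ are the integers in $[1,dx]$ congruent to $dx$ modulo $d$. For a prime $p\nmid d$, the $j$-th positive multiple of $p$ in this class is $mp$, where $(j-1)d<m\le jd$ and $mp\equiv dx \bmod d$. Thus $p$ divides $\Lambda_j(x)$ if and only if $p\le dx/m$. Each $m$ prime to $d$ corresponds to one class of primes modulo $d$, and higher prime powers are negligible. The prime number theorem for arithmetic progressions gives $\log\Lambda_j(x)\sim\tau_j(d)x$.

\medskip

Finally, suppose that every $G$-function satisfies a bound of the form \eqref{eq:FR}. Then Conjecture~\ref{conj1} follows, by a standard argument. After a translation, $0$ is an ordinary point of the given $G$-operator, and its wronskian matrix $\calX$ at $0$ consists of $G$-functions. For almost all $v$, both $\calX$ and $\calX^{-1}$ then converge in $D(0,1^-)$. Let $T$ be the leading coefficient of the operator; its Gauss norm is $1$ for almost all $v$. The matrix $T^k\calX^{(k)}\calX^{-1}/k!$ is polynomial of degree at most $dk$, for a constant $d$. Its norm at any radius $\rho<1$ is $O(\rho^{-k})$, so its Gauss norm is $O(\rho^{-(d+1)k})$. Hence $R_v\ge\rho^{d+1}$ for all $\rho<1$.

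\section{Proof of Theorems~\ref{th1} and~\ref{th3}}\label{sec3}

We state a $p$-adic estimate in \S\ref{ss31}. To prove it, we deform the solution by a parameter $s$ (\S\ref{ss32}) and bound its coefficients at the radii $|s|=1,p^{-1},p^{-2},\ldots$ in turn. The loss from one radius to the next is at most $p$ to the number of poles in the smaller disk. A single coefficient has too many poles, but a suitable determinant has the right number of poles per row (\S\ref{ss33}), and this is enough (\S\ref{ss34}). We come back to $G$-functions in \S\ref{ss35}.

\subsection{A $p$-adic estimate}\label{ss31}

Let $K$ be a complete ultrametric extension of $\Q_p$, with $|p|=1/p$. The norm of a vector or a matrix is the largest absolute value of its entries. Put $\theta=z\frac d{dz}$. Let $A(z)=\sum_{m\ge0}A_mz^m\in M_\mu(K(z))$ be regular at $0$, and assume that:
\begin{enumerate}
\item[$(a)$] $|A_m|\le1$ for all $m\ge0$;
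\item[$(b)$] the eigenvalues of $A_0$ lie in $\Z_p$, and no two of them differ by a non-zero integer.
\end{enumerate}
The system $\theta Y=AY$ has a unique solution matrix $U(z)z^{A_0}$ with $U(z)=\sum_{n\ge0}U_nz^n$ and $U_0=I_\mu$. We denote its generic radius by $R\in(0,1]$.

Let $u\in K^\mu$ be a non-zero vector with $|u|\le1$ which is killed by a power of $A_0$. Put $W=K[A_0]u$ and $w=\dim W$, so that $A_0^wu=0$. For each eigenvalue $\alpha$ of $A_0$, let $\lambda_{\alpha,1}\ge\lambda_{\alpha,2}\ge\cdots$ be the sizes of the corresponding Jordan blocks of $A_0$ on $K^\mu/W$, followed by zeros. If $q$ is a power of $p$, we set
\begin{equation}\label{eq:cq}
N_{\alpha,q}(n)=\#\{1\le k\le n:\ k-\alpha\in q\Z_p\},\qquad
c_q(n)=\sum_\alpha\ \sum_{j\le N_{\alpha,q}(n)}\lambda_{\alpha,j}.
\end{equation}
Let $\ell(n)$ be the maximum of $v_p(k-\alpha)$ over $1\le k\le n$ and all eigenvalues $\alpha$, with $\ell(0)=0$. It is finite by $(b)$, because $0$ is an eigenvalue. Note that $c_{p^l}(n)=0$ for $l>\ell(n)$.

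\begin{theo}\label{thloc}
For all $n\ge0$ and $0\le i<w$, we have
$$
|U_nA_0^{w-1-i}u|\le R^{-\mu n}\,p^{\,i\ell(n)+\sum_{l\ge1}c_{p^l}(n)}.
$$
\end{theo}

Suppose that $R=1$. If $A_0=0$, then $c_q(n)=\min(\mu-1,\pe{n/q})$ and we get the Dwork-Robba bound. If $A_0$ is nilpotent, then $c_q(n)\le\mu-w$ and we get the Christol-Dwork bound in the form $|U_n|\le p^{(\mu-1)\pe{\log_pn}}$. Only the case $w=1$ will be applied to $G$-functions.

\subsection{Deformation of the solution}\label{ss32}

Let $\nabla=\theta-A$, and let $s$ be an indeterminate. We define $Y(s,z)=\sum_{n\ge0}Y_n(s)z^n$, with $Y_n\in K(s)^\mu$, by
\begin{equation}\label{eq:defY}
(s+\nabla)Y=s^wu .
\end{equation}
Explicitly,
\begin{equation}\label{eq:recY}
Y_0=\sum_{i=0}^{w-1}s^iA_0^{w-1-i}u,\qquad (s+n-A_0)Y_n=\sum_{m=1}^nA_mY_{n-m}\quad(n\ge1).
\end{equation}
Hence the poles of $Y_n$ are among the points $\alpha-k$, where $\alpha$ is an eigenvalue and $1\le k\le n$.

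Since $\theta U-AU=-UA_0$, we have $(s+\nabla)(Y-UY_0)=s^w(u-Uu)$. The series $Y-UY_0$ has no constant term, and $s+n-A_0$ is invertible at $s=0$ for $n\ge1$. Therefore
\begin{equation}\label{eq:taylor}
Y_n(s)\equiv\sum_{i=0}^{w-1}s^i\,U_nA_0^{w-1-i}u\pmod{s^w}.
\end{equation}

For $l\ge0$, let $|\cdot|_l$ be the absolute value on $K(s)$ given on polynomials by $|\sum f_is^i|_l=\max|f_i|p^{-li}$. It is invariant under the translations $s\mapsto s+x$ with $x\in p^l\Z_p$.

Let $\calX$ be the solution matrix at the generic point $t$ such that $\calX(t)=I_\mu$. Its determinant satisfies an equation of order one without singularity in $D(t,1^-)$, so it has no zero in $D(t,R^-)$. Writing $\calX^{-1}=\sum_kZ_k(z-t)^k$, we thus have $\limsup|Z_k|^{1/k}\le1/R$. Now
$$
\binom{\nabla}{k}I_\mu=\frac{z^k}{k!}\Big(\frac d{dz}-\frac Az\Big)^kI_\mu=\frac{z^k}{k!}\,\calX\,(\calX^{-1})^{(k)} .
$$
Evaluating at $t$, we see that the Gauss norm of this rational matrix is $|Z_k|$. Its Taylor coefficients at $0$ are bounded because of $(a)$, and so their supremum is its Gauss norm. If $\|\cdot\|$ denotes this supremum, we obtain
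\begin{equation}\label{eq:binom}
\Big\|\binom{\nabla}{k}u\Big\|\le|Z_k|.
\end{equation}

\begin{lem}\label{lem1}
For every $l\ge0$, we have $\limsup_{n\to\infty}|Y_n|_l^{1/n}\le R^{-\mu}$.
\end{lem}

\begin{proof}
Let $k$ be the least multiple of $p^l$ greater than $n$. Put $\Pi(T)=\prod_\alpha\binom{T+\alpha}{k}$, where the eigenvalues are repeated according to multiplicity. Up to a constant factor, $\Pi$ is the characteristic polynomial of $\nabla$ on $(K[z]/z^k)^\mu$. Hence $Y\equiv s^w\phi(\nabla)u\bmod z^k$, where
$$
\phi(T)=\frac{1-\Pi(T)/\Pi(-s)}{T+s}\in K(s)[T],\qquad\deg\phi<\mu k .
$$
Since $p^l$ divides $k$, the numbers $\alpha-m$ with $0\le m<k$ are equidistributed modulo $p^l$, and
$$
\Big|\binom{\alpha-s}{k}\Big|_l=\prod_{m=1}^k\frac{\max(|m|,p^{-l})}{|m|}\ge1 .
$$
For $m\in\Z$ we also have $|\Pi(m)|\le1$ and $|m+s|_l\ge p^{-l}$, whence $|\phi(m)|_l\le p^l$. The coefficients of $\phi$ in the basis $\binom Tj$ are $\Z$-linear combinations of these values. By \eqref{eq:binom}, it follows that $|Y_n|_l\le p^l\max_{j<\mu k}|Z_j|$. As $k\le n+p^l$, the lemma is proved.
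\end{proof}

\subsection{The poles of a determinant}\label{ss33}

Fix one of the $\mu$ coordinates. Let $y_m(s)$ be this coordinate of $Y_m(s)$, with $y_m=0$ for $m<0$. Given $q=p^l$ with $l\ge1$, and integers $n\ge0$ and $J\ge1$, we consider
\begin{equation}\label{eq:F}
F(s)=\det\big(y_{n+(i-j)q}(s+jq)\big)_{0\le i,j<J}.
\end{equation}

\begin{lem}\label{lem2}
All the poles of $F$ lie in $\Z_p$. At most $(J+n)c_q(n)+\mu n$ of them, counted with multiplicity, lie in $q\Z_p$.
\end{lem}

\begin{proof}
Let $T=(J-1)q+n$, and let $\calM$ be the operator $s+\nabla$ on $(K(s)[z]/z^{T+1})^\mu$. It is block triangular, with diagonal blocks $s+k-A_0$ for $0\le k\le T$. By \eqref{eq:defY}, the truncations $X_j$ of the series $z^{jq}Y(s+jq,z)$ satisfy
\begin{equation}\label{eq:MX}
\calM X_j=(s+jq)^wz^{jq}u .
\end{equation}
We have $F=\det(\psi_i(X_j))$, where $\psi_i$ takes the chosen coordinate of the coefficient of $z^{iq+n}$. Every pole of $F$ is therefore of the form $x=\alpha-k$, with $\alpha$ an eigenvalue and $0\le k\le T$. By $(b)$, the point $x$ determines $\alpha$ and $k$.

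Fix such a point $x$ in $q\Z_p$. Call it exceptional if $\alpha=0$ and $k\ge Jq$. We claim that the order of the pole of $F$ at $x$ is at most $\mu$, and that it is at most
\begin{equation}\label{eq:claim}
\sum_{j\le N_{\alpha,q}(n)}\lambda_{\alpha,j}
\end{equation}
if $x$ is not exceptional. This implies the lemma: each $\alpha$ gives at most $T/q+1\le J+n$ points $x\in q\Z_p$, and at most $n$ points are exceptional.

Let $\calR$ be the local ring of $K[s]$ at $x$, and $E=(\calR[z]/z^{T+1})^\mu$. All diagonal blocks of $\calM$ except the $k$-th are invertible over $\calR$, so $\calM$ is bijective on $E/z^kE$ and on $z^{k+1}E$. This gives isomorphisms
$$
\Omega:=\calM^{-1}E/E\ \simeq\ E/\calM E\ \simeq\ \calR^\mu/(s+k-A_0)\calR^\mu,
$$
under which $\calM^{-1}(z^ku)$ corresponds to $u$. The last module is the generalized eigenspace of $A_0$ for $\alpha$, with $s-x$ acting as $A_0-\alpha$.

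We shall use the following remark. Let $\xi_1,\ldots,\xi_m\in\calM^{-1}E$, and form an $m\times m$ matrix by applying $m$ of the forms $\psi_i$ to them. Then
\begin{equation}\label{eq:remark}
\parbox{0.8\textwidth}{its determinant has a pole at $x$ of order at most the length of the submodule of $\Omega$ generated by $\xi_1,\ldots,\xi_m$.}
\end{equation}
Indeed, let $E'\subset K(s)^m$ be the lattice spanned by $\calR^m$ and the columns. Then $E'/\calR^m$ is a quotient of that submodule. If $\nu$ is its length, the determinant lies in $\bigwedge^mE'=(s-x)^{-\nu}\calR$. Since $\Omega$ has length at most $\mu$, this already proves the first half of the claim.

Assume now that $x$ is not exceptional. Let $a$ be the number of indices $j\in[0,J)$ with $jq<k$, and $a'\le a$ the number of those with $jq+n<k$. For $a'\le j<a$, the integers $k-jq$ lie in $[1,n]$ and are congruent to $\alpha$ modulo $q$. Hence
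$$N:=a-a'\le N_{\alpha,q}(n).$$
Consider the rows $i<a'$ of the matrix $(\psi_i(X_j))$. They only involve powers of $z$ below $z^k$. Their entries therefore lie in $\calR$, and they vanish for $j\ge a$. After transforming $X_0,\ldots,X_{a-1}$ by a matrix in ${\rm GL}_a(\calR)$, we may assume that they vanish for $j\ge a'$. Then $F$ is the product of an element of $\calR$ and of
$$F_1=\det\big(\psi_i(X_j)\big)_{a'\le i,j<J}.$$
For $j\ge a$, the number $x+jq$ is $\alpha$ plus a non-negative integer. By $(b)$ it is not a pole of any $Y_m$, so $X_j\in E$. Thus only the $N$ columns $a'\le j<a$ of $F_1$ can have a non-zero image in $\Omega$.

If $\alpha\ne0$, the module $\Omega$ is a direct sum of cyclic modules of lengths $\lambda_{\alpha,j}$. A submodule with $N$ generators has length at most $\lambda_{\alpha,1}+\cdots+\lambda_{\alpha,N}$, and \eqref{eq:remark} gives the bound \eqref{eq:claim}.

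If $\alpha=0$, then $k=aq$ and $a<J$. By \eqref{eq:MX}, we have $X_a=(s-x)^wX'$ with $X'=\calM^{-1}(z^ku)$. The image of $X'$ generates $W\subset\Omega$, which has length $w$, and $\Omega/W$ is a direct sum of cyclic modules of lengths $\lambda_{0,j}$. So $X'$ and our $N$ columns generate a submodule of length at most $w+\lambda_{0,1}+\cdots+\lambda_{0,N}$. Applying \eqref{eq:remark} with $X'$ in place of $X_a$, that is, to $(s-x)^{-w}F_1$, we obtain the bound \eqref{eq:claim} again.
\end{proof}

\subsection{Proof of Theorem~\ref{thloc}}\label{ss34}

Put $\kappa=\mu\log_p(1/R)$ and $B_l(n)=\kappa n+\sum_{i=1}^lc_{p^i}(n)$. We show by induction on $l\ge0$ that
\begin{equation}\label{eq:induction}
|Y_n|_l\le p^{B_l(n)}\qquad\text{for all }n\ge0 .
\end{equation}
For $l=0$ this follows from \eqref{eq:recY}, because $|\det(s+n-A_0)|_0=1$.

Let $l\ge1$ and $q=p^l$, and assume \eqref{eq:induction} for $l-1$. Fix a coordinate $y_m$ as above, and let $\mathcal P$ be the set of non-negative integers in a given class modulo $q$. For $i\le l$, we have $N_{\alpha,p^i}(m+q)=N_{\alpha,p^i}(m)+p^{l-i}$. Since $\lambda_{\alpha,j}$ is non-increasing in $j$, the function $c_{p^i}$ is concave and non-decreasing on $\mathcal P$. In particular $B_{l-1}$ and $B_l$ are concave on $\mathcal P$.

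Say that $n\in\mathcal P$ is a \emph{vertex} if $y_n\ne0$ and if, for some $\rho>0$, it is the least index at which $|y_m|_l\rho^m$ attains its maximum over $m\in\mathcal P$. Let $n$ be a vertex, and expand the determinant \eqref{eq:F}. Every non-zero term has the form $\pm\prod_jy_{m_j}(s+jq)$, with $m_j\in\mathcal P$ and $\sum_jm_j=Jn$. The induction hypothesis and the concavity of $B_{l-1}$ give
$$|F|_{l-1}\le p^{JB_{l-1}(n)}.$$
Every term other than the diagonal one contains an index $m_j<n$. As $n$ is a vertex, such a term is strictly smaller than the diagonal one for $|\cdot|_l$. Hence
$$|F|_l=|y_n|_l^J .$$
We now compare these two norms. A polynomial $f$ satisfies $|f|_l\le|f|_{l-1}$. For $x\in\Z_p$, the ratio $|s-x|_{l-1}/|s-x|_l$ is $p$ if $x\in q\Z_p$, and $1$ otherwise. So Lemma~\ref{lem2} yields
$$
|y_n|_l^J=|F|_l\le p^{(J+n)c_q(n)+\mu n}\,|F|_{l-1}\le p^{JB_l(n)+nc_q(n)+\mu n}.
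$$
Taking $J$-th roots and letting $J\to\infty$, we get $|y_n|_l\le p^{B_l(n)}$ for every vertex $n$.

Next, let $n\in\mathcal P$ be any index with $y_n\ne0$, and put $\sigma=(B_l(n+q)-B_l(n))/q\ge\kappa$. By concavity, $B_l(m)-\sigma m\le B_l(n)-\sigma n$ for all $m\in\mathcal P$. Let $\eps>0$ and $\rho=p^{-\sigma-\eps}$. Lemma~\ref{lem1} shows that $|y_m|_l\rho^m$ tends to $0$, so its maximum over $\mathcal P$ is attained at a vertex $m$. Therefore
$$
|y_n|_l\,\rho^n\le|y_m|_l\,\rho^m\le p^{B_l(m)-\sigma m}\le p^{B_l(n)-\sigma n}.
$$
Letting $\eps\to0$ completes the proof of \eqref{eq:induction}.

Finally, take $l=\ell(n)$. Then $Y_n$ has no pole in the disk $|s|<p^{-l}$, so the coefficient of $s^i$ in its Taylor expansion has norm at most $p^{il}|Y_n|_l$. With \eqref{eq:taylor} and \eqref{eq:induction}, this proves Theorem~\ref{thloc}.

\subsection{Conclusion of the proof}\label{ss35}

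Let $g$ and $L$ be as in Theorem~\ref{th3}, and enlarge $\K$ so that it contains the $a_n$. The equation $Ly=0$ is equivalent to a system $\theta Y=AY$ for the vector with entries $y,\theta y,\ldots,\theta^{\mu-1}y$. Here $A$ is regular at $0$, and the eigenvalues of $A(0)$ are the exponents of $L$.

We lower these eigenvalues by shearing. After a constant change of basis, $A(0)$ is block diagonal and its first block carries one chosen eigenvalue. The substitution $Y={\rm diag}(zI,I)\widetilde Y$ keeps the system regular at $0$, lowers that eigenvalue by $1$ and preserves the others. After finitely many steps we reach a system, still written $\theta Y=AY$, for which the set of eigenvalues of $A_0=A(0)$ is $\calE$. All the substitutions are polynomial, so $y=\eta(z)Y$ for a row vector $\eta=\sum_i\eta_iz^i$ with entries in $\K[z]$.

The map $u\mapsto\eta(z)U(z)z^{A_0}u$ is an isomorphism $\C^\mu\to V$ which transforms $\exp(2i\pi A_0)$ into the monodromy. Let $u$ correspond to $g$. Since $g$ is invariant, $A_0u=\beta u$, where $\beta$ is the integer element of $\calE$. The solution $z^\beta U(z)u$ has entries in $\K((z))$, so $u\in\K^\mu$. The Jordan blocks of $A_0$ on $\K^\mu/\K u$ have the sizes $\lambda_{\alpha,j}$ of \S\ref{sec1}, and
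\begin{equation}\label{eq:an}
a_n=\sum_{m=0}^{n-\beta}\eta_{n-\beta-m}\,U_mu .
\end{equation}

Choose a finite set $S$ of primes such that, for $p\notin S$ and $v\mid p$:
\begin{itemize}
\item $p$ is unramified in $\K$ and does not divide $b$;
\item $u$, the $\eta_i$ and the Taylor coefficients of the rational matrix $A$ are $v$-integral;
\item the finitely many negative numbers $k+\beta-\alpha$, with $k\ge1$ and $\alpha\in\calE$, are $p$-adic units.
\end{itemize}
For such a place, Theorem~\ref{thloc} applies to $A-\beta I_\mu$ over $\K_v$, with $w=1$ and the same $U$. We have $R=R_v(L)$, since a change of basis in ${\rm GL}_\mu(\K(z))$ does not alter the generic radius.

Let $m\le n-\beta$, and let $q$ be a power of $p$. The numbers $k+\beta-\alpha$ counted by $N_{\alpha-\beta,q}(m)$ are positive terms of the progression $n-\alpha,n-1-\alpha,\ldots$. So $N_{\alpha-\beta,q}(m)\ge j$ implies that $q$ divides $\Lambda_j(n-\alpha)$. It follows that
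\begin{equation}\label{eq:compare}
\sum_{l\ge1}c_{p^l}(m)\le v_p(\Delta_n)\qquad\text{and}\qquad\ell(m)\le\max_{\alpha\in\calE}v_p\big(\Lambda_1(n-\alpha)\big).
\end{equation}
By \eqref{eq:an}, we conclude that $a_n=0$ for $n<\beta$, and that
$$
|\Delta_na_n|_v\le R_v(L)^{-\mu(n-\beta)}\qquad(n\ge\beta).
$$
For $p\notin S$, put $\kappa_p=\mu(1+|\beta|)\max_{v\mid p}\log_p(1/R_v(L))$. Since $|\K^\times|_v=p^\Z$, we get
$$|\Delta_na_n|_v\le p^{\pe{\kappa_p(n+1)}}\qquad(n\ge0).$$
For $p\in S$ we argue as in \cite[\S3.4]{FR}: the same inequality holds with $\kappa_p=\lceil\log_pc\rceil$, because $\delta_n\le c^{n+1}$. The series $\sum_p\kappa_p\log p$ converges by \eqref{eq:bombieri}, and $\Delta_m$ divides $\Delta_n$ for $m\le n$. This proves Theorem~\ref{th3}.

If Conjecture~\ref{conj1} holds for $L$, then $\kappa_p=0$ for almost all $p$, and Theorem~\ref{th1} follows with $C=\prod_pp^{\lceil\kappa_p\rceil}$.

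\section{Proof of Theorem~\ref{th2}}\label{sec4}

\subsection{Construction of the function}

For $1\le j\le r$, let $P_j(T)=\prod_\alpha(T-\alpha)^{\lambda_{\alpha,j}}$ and $d_j=\deg P_j$. Then $d_1\ge\cdots\ge d_r\ge1$ and $\sum_jd_j=\mu-1$. Let $H_j=P_j(\theta)-z\theta^{d_j}$. No $P_j$ vanishes at a positive integer, so there are unique series $f_1,\ldots,f_r\in z\Q[[z]]$ such that
$$
H_jf_j=zf_{j-1}\quad(1\le j\le r),\qquad f_0=1 .
$$
We take $g=f_r$ and
$$L=z^r\,\theta\,(z^{-1}H_1)\cdots(z^{-1}H_r).$$
Each $H_j$ is a hypergeometric operator with rational parameters, and such operators are geometric. Hence $L$ is geometric of order $\mu$, and its solution $g$ is a $G$-function.

The equation $Ly_r=0$ is equivalent to the system $\theta y_0=0$, $H_jy_j=zy_{j-1}$. In the unknowns $y_0$ and $\theta^iy_j$ ($0\le i<d_j$), this system reads $\theta Y=AY$, where $A$ is regular at $0$ and $A(0)$ is the direct sum of a zero block of size $1$ and of the companion matrices of $P_1,\ldots,P_r$. The eigenvalues lie in $[0,1)$, so the monodromy is $\exp(2i\pi A(0))$, and $g$ corresponds to the first basis vector. Thus the Jordan blocks on $V/\C g$ are the prescribed ones.

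Put $Q_j(k)=\prod_{i=1}^ki^{d_j}/P_j(i)$ for $j\le r$, and $Q_{r+1}=1$. Solving the first order recurrences satisfied by the coefficients of the $f_j$, we find
\begin{equation}\label{eq:nested}
a_n=\sum_{0=k_0<k_1<\cdots<k_r=n}\ \prod_{j=1}^r\frac{\prod_{k_{j-1}<i<k_j}i^{d_j}}{\prod_{k_{j-1}<i\le k_j}P_j(i)}
=\sum_{0<k_1<\cdots<k_r=n}\ \prod_{j=1}^r\omega_j(k_j),
\end{equation}
where $\omega_j(k)=k^{-d_j}Q_j(k)/Q_{j+1}(k)$. When $\calE=\{0\}$, the function $g$ is a multiple polylogarithm.

\subsection{Valuations of the coefficients}

Fix a prime $p>(r+1)b$. With the notation \eqref{eq:cq}, we have $v_p(\Delta_n)=\sum_qc_q(n)$, where $q$ runs over $p,p^2,\ldots$. Put $\epsilon_{\alpha,q}(k)=N_{\alpha,q}(k)-\pe{k/q}$. This number is $0$ or $1$, and it is $0$ if $q\mid k$. Then $-v_p(\omega_j(k))=\sum_q\gamma_{j,q}(k)$, where
$$
\gamma_{j,q}(k)=\begin{cases}d_j&\text{if }q\mid k,\\ \sum_\alpha(\lambda_{\alpha,j}-\lambda_{\alpha,j+1})\,\epsilon_{\alpha,q}(k)&\text{otherwise.}\end{cases}
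$$
Since $d_{j+1}\ge1$ for $j<r$, we see that
\begin{equation}\label{eq:strict}
\gamma_{j,q}(k)\le d_j,\quad\text{with strict inequality if }j<r\text{ and }q\nmid k .
\end{equation}
For $0=k_0<\cdots<k_r$, we can also write $\sum_j\gamma_{j,q}(k_j)=\sum_{\alpha,j}\lambda_{\alpha,j}\,e_{\alpha,j}$ with
$$e_{\alpha,j}=\mathbf 1_{q\mid k_j}+\epsilon_{\alpha,q}(k_j)-\epsilon_{\alpha,q}(k_{j-1})\le\min\big(1,\,N_{\alpha,q}(k_j)-N_{\alpha,q}(k_{j-1})\big).$$
For each $\alpha$, at most $N_{\alpha,q}(k_r)$ of the integers $e_{\alpha,j}$ are positive. Hence
\begin{equation}\label{eq:path}
\sum_{j=1}^r\gamma_{j,q}(k_j)\le c_q(k_r).
\end{equation}
By \eqref{eq:nested}, this gives $v_p(\delta_n)\le v_p(\Delta_n)$.

\medskip

For the other inequality, we may assume that $v_p(\Delta_n)>0$. Let $q=p^l$ now be the largest power of $p$ with $c_q(n)>0$, and put $q'=q/p$. We have $q\le bn$, so this $l$ does not exceed the one in the theorem. Moreover,
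$$v_p(\Delta_n)\le G:=(l-1)(\mu-1)+c_q(n).$$
It is therefore enough to find $k\le n+rq'$ such that $-v_p(a_k)\ge G$.

Keeping $q$ and $G$ fixed, we may replace $n$ with the least integer giving the same value of $c_q$. Then $n\le rq$, because $c_q(rq)=\mu-1$. The functions $N_{\alpha,q}(k)$ and $\pe{k/q}$ jump only at integers of the form $\lceil mq/b\rceil$, and $n$ is one of these. Since $q/b>(r+1)q'$, all these functions are constant on the interval $I=[n,n+rq']$. We also have $b(n+rq')<pq$, so the powers of $p$ beyond $q$ contribute nothing to $v_p(\omega_j(k))$ for $k\le n+rq'$. With $J=\pe{n/q}\le r$, we have
$$
c_q(n)=d_1+\cdots+d_J+\sum_\alpha\lambda_{\alpha,J+1}\,\epsilon_{\alpha,q}(n).
$$

Let $T_j(m)$ be the sum of $\omega_1(k_1)\cdots\omega_j(k_j)$ over the multiples $0<k_1<\cdots<k_j\le m$ of $q'$, with $T_0=1$. For a positive multiple $k$ of $q'$, put $a_k^*=\omega_r(k)T_{r-1}(k-1)$. If $k\le n+rq'$, then
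\begin{equation}\label{eq:error}
-v_p(a_k-a_k^*)<G .
\end{equation}
Indeed, in each term of this difference some $k_j$ with $j<r$ is not a multiple of $q'$. By \eqref{eq:strict}, the powers of $p$ below $q$ contribute less than $(l-1)(\mu-1)$ to that term. By \eqref{eq:path}, the power $q$ contributes at most $c_q(k)\le c_q(n)$. It remains to find such a $k$ with $-v_p(a_k^*)\ge G$.

If $J=r$, then $n=rq$ and $G=l(\mu-1)$. By \eqref{eq:strict}, the term with $k_j=jq$ for all $j$ strictly dominates the others in $a_n^*$. Hence $-v_p(a_n^*)=G$.

If $J<r$, the same reason gives $-v_p(T_J(n))=l(d_1+\cdots+d_J)$. Starting from $m_J=n$, we construct $m_j\in[n,n+(j-J)q']$ for $j=J+1,\ldots,r$. Let $k$ be the least multiple of $q'$ greater than $m_{j-1}$. Then $k\in I$, $q\nmid k$, and
$$T_j(k)-T_j(m_{j-1})=\omega_j(k)\,T_{j-1}(m_{j-1}).$$
So we can choose $m_j\in\{m_{j-1},k\}$ such that
$$
-v_p\big(T_j(m_j)\big)\ge-v_p\big(T_{j-1}(m_{j-1})\big)+(l-1)d_j+\sum_\alpha(\lambda_{\alpha,j}-\lambda_{\alpha,j+1})\,\epsilon_{\alpha,q}(n).
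$$
Adding these inequalities, we get $-v_p(T_r(m_r))\ge G$. But $T_r(m_r)$ is the sum of the $a_k^*$ with $k\le m_r$, so one of them satisfies $-v_p(a_k^*)\ge G$. In view of \eqref{eq:error}, Theorem~\ref{th2} is proved.

\section{Proof of Theorem~\ref{th4}}\label{sec5}

We use the following standard facts on crystalline cohomology \cite[Chapters 7 and 8]{BO}. Let $\mathcal W$ be the ring of Witt vectors of a perfect field of characteristic $p$, with Frobenius $\sigma$. Consider a smooth projective scheme over $\mathcal W[[x]]$ whose de Rham cohomology modules are free. Then $H^h_{\rm dR}$ carries a horizontal Frobenius endomorphism, semilinear with respect to $\sigma$ and $x\mapsto x^p$. Its matrix $\Phi(x)$ has entries in $\mathcal W[[x]]$, and $p^h\Phi(0)^{-1}$ has entries in $\mathcal W$.

Let $\calZ(x)=\sum_k\calZ_kx^k$ be the matrix of horizontal sections with $\calZ_0=I$, and put $\zeta(k)=\max_{j\le k}\log_p|\calZ_j|$. The connection is integral, so $\zeta(k)\le v_p(k!)$. Horizontality gives $\calZ(x)=\Phi(x)\calZ^\sigma(x^p)\Phi(0)^{-1}$, so $\zeta(k)\le h+\zeta(\pe{k/p})$. Consequently,
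\begin{equation}\label{eq:generic}
\zeta(k)\le hl+\sum_{i>l}\pe{k/p^i}\qquad\text{for all }k,l\ge0 .
\end{equation}

We keep the notation of \S\ref{ss35}. The system with matrix $A-\beta I_\mu$ corresponds to a basis of the differential module of $L$. In this basis, the horizontal sections at $t$ are the rows of the matrix $\calX^{-1}$ of \S\ref{ss32}. Choose a basis of $H^h_{\rm dR}(X/\K(z))$ which is adapted to the subquotient and induces this one. For a suitable non-zero $Q\in\mathcal O_\K[z]$, the variety $X$ has a smooth projective model over $\mathcal O_\K[z,1/Q]$ whose de Rham cohomology is free and commutes with base change, and has the chosen basis in degree $h$. We enlarge $S$ so that $Q$ has Gauss norm $1$ at all $v\mid p$ with $p\notin S$.

For such a place, with residue field $\mathbb F_v$, let $\mathcal W$ be the ring of Witt vectors of the perfect closure of $\mathbb F_v(\bar t\,)$, where $\bar t$ is an indeterminate. The Teichm\"uller lift $t$ of $\bar t$ is a generic point. We pull the model back to $\mathcal W[[x]]$ by $z=t+x$. Then $\calZ$ is block triangular, and the transpose of $\calX^{-1}$ is one of its diagonal blocks. Hence $|Z_k|\le p^{\zeta(k)}$.

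Now consider the telescoping identity
$$
(s+\nabla)\sum_{k=0}^{N-1}(-1)^k\binom{s+k}{k}^{-1}\binom{\nabla}{k}u=su-(-1)^N(s+N)\binom{s+N}{N}^{-1}\binom{\nabla}{N}u .
$$
We have $\log_p\big|\binom{s+k}k\big|_l=\sum_{i>l}\pe{k/p^i}$. By \eqref{eq:binom} and \eqref{eq:generic}, the coefficients of each term of the sum have norm at most $p^{hl}$ for $|\cdot|_l$. By \eqref{eq:generic} with $l+1$ in place of $l$, the last term on the right tends to $0$ as $N\to\infty$. Comparing with \eqref{eq:defY} modulo $z^{m+1}$, we get $|Y_m|_l\le p^{hl}$ for all $m$ and $l$.

Taking $l=\ell(m)$, as at the end of \S\ref{ss34}, yields $|U_mu|_v\le p^{h\ell(m)}$. By \eqref{eq:an} and \eqref{eq:compare}, we have $|M_n^ha_n|_v\le1$ for $p\notin S$. The primes of $S$ are absorbed in $C$ as before. Since $L$ is geometric, Theorem~\ref{th1} also applies, and Theorem~\ref{th4} follows.

\section{Back to Ap\'ery's example}\label{sec6}

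The generating function of the Ap\'ery numbers $\sum_k\binom nk^2\binom{n+k}k^2$ is annihilated by the geometric operator
$$
\calL=z^2(1-34z+z^2)\Big(\frac d{dz}\Big)^3+z(3-153z+6z^2)\Big(\frac d{dz}\Big)^2+(1-112z+7z^2)\frac d{dz}+z-5;
$$
see \cite{BP} and \cite[\S4]{FR}. Let $\xi=(\sqrt2\pm1)^4$. The exponents of $\calL$ at $\xi$ are $0$, $1$ and $\frac12$.

Let $g=\sum_na_n(z-\xi)^n$ be a non-zero solution with algebraic coefficients. The monodromy at $\xi$ has the eigenvalues $1$ and $-1$ on $V/\C g$. By Theorem~\ref{th1}, the numbers
$$
D_n\,\lcm\{1,3,\ldots,2n-1\}\,C^{n+1}a_n
$$
are algebraic integers for some $C$. Here $\tau=3$, whereas the denominator $D_{2n+b_0}^2$ found in \cite{FR} has rate $4$.

Assume next that $\calL g$ is a non-zero constant. We then use the geometric operator $\frac d{dz}\circ\calL$, whose exponents at $\xi$ are $0$, $1$, $2$ and $\frac12$. Its leading coefficient has a simple zero at $\xi$, and $a_0,a_1,a_2$ can be chosen freely. So it has three independent holomorphic solutions, and the monodromy on $V/\C g$ is ${\rm diag}(1,1,-1)$. This time the numbers
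$$
D_n\,D_{\pe{n/2}}\,\lcm\{1,3,\ldots,2n-1\}\,C^{n+1}a_n
$$
are algebraic integers. The rate is $\tau=7/2$, against $6$ for the denominator $D_{2n+b_0}^3$ given by \eqref{eq:FR}.

\end{document}
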